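\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\title{Shelves and Focusing behind Axi-Symmetric Nonlinear Water Waves
over Arbitrary Slowly Varying Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A ring wave which spreads over slowly varying depth exchanges an $O(1)$ part
of its mass with a system of very low shelves. Killen and Johnson described
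these by a formal expansion, which they could complete for one family of depth
profiles. They left open the general profile, and the arrival of the reflected
shelf at the centre.

We treat both problems, with proofs, starting from the Euler equations. For
every motion whose energy does not increase, the distribution of mass
converges to a solution of the linear long-wave equations. The error is of the
order of the wave amplitude $\Delta$, however slowly the depth varies. The
flow may be rotational and the wave may break.

The reflected and re-reflected shelves are given, for any smooth profile, by a
convergent series. Unless the bottom has one particular slope at the initial
radius, the limit has an inverse-square-root singularity at the centre, which
returns as a logarithmic ring. No smooth bottom near the centre, submerged or
emerging, keeps it bounded. Over a submerged centre the nonlinear surface
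follows this singularity down to a fraction $O(\Delta^{1/2})$ of the initial
radius, where the shelf is amplified by at least a multiple of $\Delta^{-1/4}$.
\end{abstract}

\section{Introduction}

A plane solitary wave on slowly varying depth retains its energy, and
therefore cannot retain its mass. The balance is made up by a shelf attached
to the wave, and by much lower and longer reflected and re-reflected shelves.
This picture was built up by formal methods in
\cite{johnson73,miles79,kn80,kn85,johnson94}; in \cite{miles79,kn85} the
reflected wave is constructed from linear long-wave theory. For a pulse which
is taken to be linear from the outset, the multiple reflections can be summed
\cite{bremmer,gkl1,gkl2}.

Killen and Johnson \cite{kj} extended the formal theory to a ring wave
launched at radius $Y=1$ over a depth $D(Y)$. They found the primary wave and
its outward shelf in general. The other two components were obtained only for
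the family which, when $D(1)=1$, reads
\begin{equation}\label{family}
D=(1-\gamma+\gamma Y^2)^{4/3}/Y^2 ,
\end{equation}
and the reflected shelf was fixed by imposing conservation of mass. They
expected this shelf to be singular on reaching the centre, and asked whether
some choice of the depth there would give it a simple structure.

Long-wave models over uneven bottoms have since been justified rigorously
\cite{iguchi,asl,israwi}. These results concern the Korteweg--de Vries (KdV)
time scale which, for the slow depth change of \cite{kj}, is much shorter than
the time over which the shelves acquire their mass. The cylindrical KdV
equation has been justified for a Boussinesq model \cite{hps}, but for
profiles of zero mean, which carry no mass. We know of no published proof that
solutions of the Euler equations develop the reflected shelves, and no
treatment of the centre in this problem.

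Our aim is to supply both, for a general profile. The shelves are too low to
be seen in the energy, but they are prominent in the mass, so we estimate
weighted integrals of the elevation. With a suitable solenoidal test field the
pressure disappears, and every nonlinear term is bounded by the energy. The
ratio of energy to mass is the wave amplitude, which is small. Thus we never
have to follow the primary wave. The use of an energy-type bound to pass from
weak solutions to a linear equation is familiar from the acoustic limit of
kinetic theory \cite{bgl}.

\section{Governing Equations}

We consider an inviscid, incompressible fluid without surface tension. The
density, gravity and the depth at the initial radius are all taken as unity.
The rest level is $z=0$, and the region above the bottom is
\[
\Omega=\{(\bx,z):\ \bx\in\mathbb{R}^2,\ z>-D(\mu\bx)\},\qquad \mu\ll1 .
\]
Let $\rho$ be the indicator function of the water and $\bu$ its velocity, and
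put
\[
\tilde\rho=\rho-\mathbf{1}_{\{z<0\}},\qquad \mm=\rho\bu,\qquad
S=\rho\,\bu\otimes\bu .
\]
Note that $\tilde\rho z\ge0$. The elevation and horizontal flux are
$\eta=\int\tilde\rho\,dz$ and $\bq=\int(m_1,m_2)\,dz$; these make sense even
if the surface overturns.

A \emph{test field} $\Phi$ is a smooth solenoidal field on $\bar\Omega$, of
bounded support and tangent to the bottom. The pressure does no work against
such a field, since it vanishes on the free surface. Also
$\int_{z<0}\Phi_3=\int_{z<0}\operatorname{div}(z\Phi)=0$. The balances of mass
and momentum therefore combine to give
\begin{multline}\label{weak}
\int_\Omega\tilde\rho f\,\Big|_{t=t_1}
-\int_\Omega(\tilde\rho f+\mm\cdot\Phi)\Big|_{t=0}\\
=\int_0^{t_1}\!\!\int_\Omega\big\{\tilde\rho\,(f_t-\Phi_3)
+\mm\cdot(\grad f+\Phi_t)+S:\grad\Phi\big\}.
\end{multline}
Here $f$ is any smooth function of bounded support, $\Phi$ is any
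time-dependent test field which vanishes at $t=t_1$, and $\grad$ acts in
$(\bx,z)$. We ask of the energy only that it should not exceed its initial
value $E$:
\begin{equation}\label{energy}
\tfrac12\int_\Omega\tr S+\int_\Omega\tilde\rho z\le E .
\end{equation}

By a \emph{motion} we mean any triple $(\rho,\mm,S)$ which satisfies
\eqref{weak} for every $t_1$ in its interval of existence and \eqref{energy}
for almost every $t$. We require that $0\le\rho\le1$, that $S$ is a
non-negative symmetric matrix of measures, and that $|\mm|^2\le\rho\tr S$.
Every classical solution of finite energy is a motion. So are weak solutions
with vorticity, breaking or a Reynolds stress, in the spirit of \cite{dm}, if
they satisfy \eqref{energy}. From \eqref{energy} and the Cauchy--Schwarz
inequality,
\begin{equation}\label{bounds}
\int|\tilde\rho z|\le E,\qquad \int|S|\le2E,\qquad \int|\mm|^2\le2E,\qquad
\int_{z\ge1}|\mm|\le\sqrt2\,E .
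\end{equation}
The first bound holds for every $t$, because \eqref{weak} makes $\rho$ weakly
continuous in time.

We use the parameters $\Delta$ and $\sigma$ of \cite{kj}. In the present units
the wave has height $\Delta$ and width $\Delta^{-1/2}$, and the initial radius
is $1/\mu$, where $\mu=\Delta^{3/2}\sigma$. We write
\[
\bY=\mu\bx,\quad Y=|\bY|,\quad T=\mu t,\quad \eta=\Delta^2\sigma\,\cH^\Delta,
\quad \bq=\Delta^2\sigma\,\mathbf{Q}^\Delta,\quad \ve=\Delta(1+\sigma)\le1 .
\]
Thus $\cH^\Delta$ measures the elevation on the scale of the reflected shelf.
All our errors are expressed through $\ve$. The three regimes listed in
\cite{kj} are $\sigma\to0$, $\sigma=1$, and $\sigma\to\infty$ with
$\Delta\sigma\to0$; in each of them $\ve\to0$.

At $t=0$ we suppose that the water lies below $z=1$, and that
\begin{equation}\label{data}
E\le\frac{C_0}{\sigma},\qquad
\Big|\int\cH^\Delta a\,d\bY-m_0\oint a\Big|
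+\Big|\int\mathbf{Q}^\Delta\!\cdot\mathbf{a}\,d\bY
-m_0\oint\mathbf{a}\cdot\bY\Big|\le C_0\ve ,
\end{equation}
whenever $a$, $\mathbf{a}$ and their first derivatives are bounded by $1$.
Here $\oint$ is the integral around $Y=1$. No exact symmetry of the motion is
assumed.

For example, take $\eta=\Delta H(\xi)$ and $\bq=\eta\bY/Y$, where
$\xi=(Y-1)/\Delta\sigma$. Let $H$ be smooth and exponentially decaying, with
$\int H\,d\xi=m_0$, and cut off its tails outside a fixed neighbourhood of
$Y=1$. The profile of \cite{kj} is
$H=A_0\sech^2(\frac12\sqrt{3A_0}\,\xi)$. Let the horizontal velocity be
independent of $z$, with the vertical velocity given by continuity. Then
$E=O(\Delta^{3/2}/\mu)=O(1/\sigma)$, and $\cH^\Delta$ is an approximate delta
function of width $\Delta\sigma$, so \eqref{data} holds. The irrotational flow
with the same normal velocity at the surface has the same flux and no more
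energy, so it qualifies as well.

Our estimates apply to a classical solution for as long as it exists. The
wider class of motions is not empty at any time, as the usual Galerkin
construction for variable-density flow (cf.\ \cite{lions}) shows.

\begin{proposition}
If the initial energy is finite and the initial velocity is the restriction of
a test field, as in the first example, then a motion exists for all $t\ge0$.
\end{proposition}

\begin{proof}
Choose independent test fields $\Phi^1,\Phi^2,\dots$ whose span contains the
initial velocity and approximates each test field in $C^1$, with supports in a
bounded set. Seek $\bu=\sum_{j\le n}c_j(t)\Phi^j$, with $\rho$ transported by
$\bu$. Impose the momentum balance for $\Phi^1,\dots,\Phi^n$, with
$\mm=(\rho+1/n)\bu$ and $S=\mm\otimes\bu$. The flow preserves volume, so each
integral of $\rho$ can be written over the initial configuration. This gives a
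locally Lipschitz differential equation for the $c_j$ and the flow map, with a
positive definite mass matrix. Testing with $\bu$ shows that the left side of
\eqref{energy} is constant. Hence the solution is global, and its energy is
$E+O(1/n)$.

The bounds \eqref{bounds} give weak-$*$ limits along a subsequence. The limit
of $\rho$ is attained at every time, since the integrals $\int\rho f$ are
equicontinuous. Equation \eqref{weak} is linear in $(\tilde\rho,\mm,S)$ and
passes to the limit. The two inequalities survive by lower semicontinuity and
the convexity of $|\mm|^2/\rho$.
\end{proof}

\section{Slow Depth Change}

Let $D$ be a smooth radial function on the plane, bounded together with each
of its derivatives, and with $D(1)=1$. We allow two kinds of bottom:
\begin{itemize}
\item[(A)] \emph{a submerged centre}: $\inf D>0$, and we put $Y_0=0$;
\item[(B)] \emph{a central island}: $D<0$ for $Y<Y_0$ and $D>0$ for $Y>Y_0$,
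where $0<Y_0<1$ and $D'(Y_0)>0$.
\end{itemize}
We introduce the travel times
\[
s=\int_1^Y\frac{dY'}{\sqrt{D}},\qquad T_c=\int_{Y_0}^1\frac{dY'}{\sqrt{D}},
\qquad r=s+T_c ,
\]
and the characteristic variables $\alpha=\frac12(T+s)$ and
$\beta=\frac12(T-s)$. The outward front $s=T$ is at radius $\bar Y(T)$.
Green's factor and the local reflection coefficient are
\[
G=Y^{1/2}D^{1/4},\qquad \kappa(s)=\frac1G\frac{dG}{ds},\qquad
\kappa_0=\kappa(0)=\frac{2+D'(1)}4 .
\]

The limit problem, with $\cU$ the radial velocity, will be
\begin{equation}\label{linear}
\cH_T+\frac1Y(YD\,\cU)_Y=0,\quad \cU_T+\cH_Y=0;\qquad
\cH=\cU=m_0\delta(Y-1)\ \text{ at }T=0 .
\end{equation}
We define its solution by duality. From now on $\nabla$ acts in $\bY$. Given a
smooth $\varphi$ of compact support and a time $T_1$, solve
\begin{equation}\label{dual}
\phi_{TT}=\nabla\cdot(D\nabla\phi),\qquad
\phi=0,\ \ \phi_T=\varphi\ \text{ at }T=T_1 .
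\end{equation}
The integral $\int(\cH\phi_T-D\,\cU\phi_Y)\,d\bY$ is conserved by
\eqref{linear} and \eqref{dual}, so we set
\begin{equation}\label{defH}
\langle\cH(T_1),\varphi\rangle=m_0\oint(\phi_T-\phi_Y)\Big|_{T=0},
\end{equation}
where the brackets denote integration with respect to $d\bY$.

In case (A), the energy $\int(\phi_T^2+D|\nabla\phi|^2)$ is conserved, and so
is that of each time derivative of $\phi$. Elliptic regularity converts time
derivatives into space derivatives. Hence, uniformly in time,
\begin{equation}\label{sob}
\|\partial^j\phi\|_{L^2}\le C_j\|\varphi\|_{H^{j-1}},\qquad j\ge1 ,
\end{equation}
where $\partial^j$ denotes the derivatives of order $j$ in $(\bY,T)$.

For radial functions, the centre and the shoreline can be treated together;
for a plane beach the reduction is classical \cite{cg}. Put $y=Y$ in case (A)
and $y=\sqrt{Y-Y_0}$ in case (B). Then $r$ and $G^2$ are smooth odd functions
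of $y$, with positive derivatives at $y=0$. Therefore $b=G/\sqrt r$ is a
smooth, even, positive function of $r$, and
\[
b(0)^2=D(0)\ \text{ in case (A)},\qquad
b(0)^2=\tfrac12Y_0D'(Y_0)\ \text{ in case (B)}.
\]
Regard $r$ as the length of a plane vector $\br$. Since
$\nabla\cdot(D\nabla\phi)=G^{-2}(G^2\phi_r)_r$, the function $v=b\phi$
satisfies
\begin{equation}\label{flat}
v_{TT}-\nabla_\br^2v+Vv=0,\qquad V=b^{-1}\nabla_\br^2b ,
\end{equation}
on the whole $\br$-plane, and $V$ is smooth. Since $Y\,dY=b^2r\,dr$, definition
\eqref{defH} says that $b\cH$ also solves \eqref{flat}, as a distribution.

In case (B) we take $\varphi$ radial and use \eqref{flat} to define $\phi$. A
smooth even function of $y$ is a smooth function of $y^2$ \cite{whitney}, so
$\phi$ is smooth in $Y\ge Y_0$, up to the shoreline.

\section{Results}

We first state the results, and then derive them in turn. Constants may depend
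on $D$, $m_0$, $C_0$ and any fixed test profile $\psi$. Except in \eqref{main}
they may also depend on an upper bound for the time. They never depend on
$\Delta$, $\sigma$, the length $\ell$ used below, or the motion.

\begin{theorem}\label{t1}
Consider any motion whose initial state satisfies \eqref{data}. In case (A),
for all $T\ge0$ and all smooth $\varphi$ of compact support,
\begin{equation}\label{main}
\big|\langle\cH^\Delta(T)-\cH(T),\varphi\rangle\big|
\le C\ve\,(1+T)\,\|\varphi\|_{H^5}.
\end{equation}
In case (B) the left side is $O(\ve)$ for each radial $\varphi$.
\end{theorem}

\begin{theorem}\label{t2}
Until a signal returns from the centre or the shore, that is for $\beta<T_c$,
\begin{equation}\label{shelves}
\cH=\frac{m_0}{G}\Big\{\delta(s-T)+(\Lambda+\Pi)\,\mathbf{1}_{\{|s|<T\}}\Big\}.
\end{equation}
The reflected shelf $\Lambda=\sum_{j\ge0}\Lambda_j$ and the re-reflected shelf
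$\Pi=\sum_{j\ge0}\Pi_j$ are smooth. They are given by the convergent series
with $\Lambda_0=-\frac12\kappa(\alpha)$ and
\begin{equation}\label{series}
\Pi_j=\int_0^\alpha\!\kappa(\alpha'-\beta)\Lambda_j(\alpha',\beta)\,d\alpha',
\qquad
\Lambda_{j+1}=-\int_0^\beta\!\kappa(\alpha-\beta')\Pi_j(\alpha,\beta')\,d\beta'.
\end{equation}
\end{theorem}

\begin{theorem}\label{t3}
Let $\psi$ be smooth and supported in $(-1,1)$, with $\psi(0)=1$. Let
$\ve\le\ell\le\min(1,\frac12T_c)$. For the motions of Theorem~\ref{t1},
\[
\frac1{2\pi}\Big\langle\cH^\Delta(T),\psi\Big(\frac{s-T}{\ell}\Big)\Big\rangle
=m_0\,\bar Y^{1/2}D(\bar Y)^{1/4}+O\Big(\ell+\frac{\ve}{\ell}\Big).
\]
\end{theorem}

\begin{theorem}\label{t4}
Define
\[
\cF(r,\tau)=\frac{\sqrt2}{\pi}\int_0^\pi(\tau+r\cos\theta)_+^{-1/2}\,d\theta .
\]
(i) In cases (A) and (B), everywhere behind the front and for all $T$,
\begin{equation}\label{focus}
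\cH=-\frac{m_0\kappa_0}{2b(r)}\,\cF(r,T-T_c)+\mathcal{R},
\end{equation}
where $\mathcal{R}$ is continuous on $0\le r\le T_c+T$.

\noindent(ii) In case (A), let $\psi$ be a smooth radial function of compact
support, and let $\varphi=b^{-1}\ell^{-2}\psi(r/\ell)$. For the motions of
Theorem~\ref{t1}, for fixed $\tau$ and for small $\ell\ge\ve$,
\begin{equation}\label{zoom}
\langle\cH^\Delta(T_c+\ell\tau),\varphi\rangle
=\ell^{-1/2}\Big\{-\frac{m_0\kappa_0}{2}\int\cF(r,\tau)\psi(r)\,d\br
+O\Big(\ell^{1/2}+\frac{\ve}{\ell^2}\Big)\Big\}.
\end{equation}
In particular, if $m_0\kappa_0\ne0$ and $\ve$ is small, then for some
constants $c,C>0$,
\begin{equation}\label{peak}
\sup_{Y\le C\ve^{1/2}}|\eta|\ \ge\ c\,\Delta^2\sigma\,\ve^{-1/4}
\qquad\text{at }T=T_c .
\end{equation}
\end{theorem}

\subsection{Mass Conservation}

All the statements about the nonlinear problem rest on the following weighted
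balance of mass.

\begin{lemma}
Let $\ve\le\ell\le1$. Let $\phi$ be smooth, with bounded support, on
$\mathbb{R}^2\times[0,T_1]$, and let $\phi=0$, $\phi_T=\varphi$ at $T=T_1$.
Write $R=\phi_{TT}-\nabla\cdot(D\nabla\phi)$. Suppose that, for $1\le j\le4$,
\[
|\partial^j\phi|\le N(T)\,\ell^{2-j},\qquad
\|\partial^j\phi\|_{L^2}\le M\ell^{2-j},\qquad |R|\le N(T)\max(-D,0).
\]
Then every motion whose initial state satisfies \eqref{data} obeys
\begin{multline}\label{key}
\Big|\langle\cH^\Delta(T_1),\varphi\rangle
-m_0\oint(\phi_T-\phi_Y)\Big|_{T=0}\Big|\\
\le C\ve\Big\{N(0)+\ell N(T_1)+\int_0^{T_1}\!N\,dT
+M\big(1+\ve^{3/2}\ell^{-2}T_1\big)\Big\},
\end{multline}
with $C$ independent of $T_1$.
\end{lemma}

\begin{proof}
Note that $\mu\le\ve^{3/2}\le\ell$, so $Z=\ell/\mu\ge1$. Fix a smooth $\chi$
which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, and put
\[
w=(z+D)\chi(z/Z),\qquad
k=\mu^2\chi(z)\,\nabla\cdot\big\{(Dz+\tfrac12z^2)\nabla\phi_T\big\}.
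\]
In \eqref{weak} we choose $t_1=T_1/\mu$ and
\[
f=w_z\phi_T-k,\qquad
\Phi=\big(-w_z\nabla\phi,\ \mu\nabla\cdot(w\nabla\phi)\big).
\]
The field $\Phi$ is solenoidal. On the bottom $w=0$, so that
$\Phi=w_z(-\nabla\phi,\ \mu\nabla D\cdot\nabla\phi)$, which is orthogonal to
the normal $(\mu\nabla D,1)$. Thus $\Phi$ is a test field.

We have $|w|\le CZ$, while $w_z$ and the $\bY$-derivatives of $w$ are bounded.
The functions $w_{zz}$ and $\nabla w_z$ are $O(\mu/\ell)$ and vanish for
$z\le Z$. The function $k$ vanishes for $z\ge2$. We take the three terms on
the right of \eqref{weak} in order.

\emph{Potential energy.} Direct calculation gives
\[
f_t-\Phi_3=\mu\Big\{\chi(z/Z)\,(R-z\nabla^2\phi)
+\frac{z+D}{Z}\chi'(z/Z)\,\phi_{TT}-k_T\Big\}.
\]
Where $D<0$, every point of $\Omega$ has $z>-D$, so $|R|\le N|z|$. The second
term is $O(N)$ and occurs only for $z\ge1$. Also
$|k_T|\le C\mu^2\ell^{-2}N|z|$. Hence $|f_t-\Phi_3|\le C\mu N|z|$, and by
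\eqref{bounds} the integral over $\Omega$ is at most $C\mu NE$.

\emph{Momentum.} Next,
\[
\grad f+\Phi_t=\big(\mu\phi_T\nabla w_z-\mu\nabla k,\ \
w_{zz}\phi_T+\mu^2\nabla\cdot(w\nabla\phi_T)-k_z\big).
\]
For $z\le1$ the choice of $k$ reduces this to $(-\mu\nabla k,0)$. Since
$d\bx=\mu^{-2}d\bY$, its $L^2$ norm over that part of $\Omega$ is at most
$C\mu^2M\ell^{-2}$. For $z\ge1$ the five terms are bounded, in order, by
constant multiples of
\[
\mu^2N,\qquad \mu^3N/\ell^2,\qquad \mu N,\qquad \mu^2ZN/\ell,\qquad
\mu^2N/\ell ,
\]
and each of these is at most $\mu N$. By \eqref{bounds} the integral is at
most $C\mu^2M\ell^{-2}E^{1/2}+C\mu NE$.

\emph{Stress.} The vertical derivative of the horizontal part of $\Phi$ is
$-w_{zz}\nabla\phi=O(\mu N)$. The horizontal derivatives of $\Phi_3$ are
$O(\mu^2ZN/\ell)=O(\mu N)$. The remaining entries of $\grad\Phi$ are clearly
$O(\mu N)$. The integral is therefore at most $C\mu NE$.

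It remains to examine the left side of \eqref{weak}. We have
$|f-\phi_T|\le C\ell N|z|$, so replacing $f$ by $\phi_T$ at either end costs
$C\ell NE$. At $t=0$ the water lies below $z=1$, where the horizontal part of
$\Phi$ is $-\nabla\phi$ and the $L^2$ norm of $\Phi_3$ is at most $CM$.
Collecting terms, with $dt=dT/\mu$, we obtain
\begin{multline*}
\Big|\int\eta\,\varphi\,d\bx\,\Big|_{t_1}
-\int(\eta\,\phi_T-\bq\cdot\nabla\phi)\,d\bx\,\Big|_{0}\Big|\\
\le CE\Big\{\ell N(0)+\ell N(T_1)+\int_0^{T_1}\!N\,dT\Big\}
+CE^{1/2}M\big(1+\mu\ell^{-2}T_1\big).
\end{multline*}
Now multiply by $\Delta\sigma$, noting that
$\Delta\sigma\,\eta\,d\bx=\cH^\Delta d\bY$. By \eqref{data}, both
$\Delta\sigma E$ and $\Delta\sigma E^{1/2}$ are $O(\ve)$, and the initial
integral is within $C\ve N(0)$ of $m_0\oint(\phi_T-\phi_Y)$. This proves
\eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
In case (A), apply the Lemma with $\ell=1$ to the solution of \eqref{dual},
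for which $R=0$. By \eqref{sob} and Sobolev's inequality we may take
$N=M=C\|\varphi\|_{H^5}$.

In case (B), extend $\phi$ smoothly over the island. Restore the conditions at
$T=T_1$ by adding a function which is linear in $T$ and zero for $Y\ge Y_0$.
Then $R$ is smooth and vanishes for $Y\ge Y_0$. Since $D'(Y_0)>0$, we have
$|R|\le C\max(-D,0)$, and the Lemma again applies.
\end{proof}

If $\varphi=1$ on a sufficiently large disc, then $\phi=T-T_1$ near $Y=1$, and
\eqref{defH} gives $\langle\cH,1\rangle=2\pi m_0$. Conservation of the total
mass is thus a consequence of the solution, and need not be imposed on it.

\subsection{Reflected and Re-reflected Shelves}

\begin{proof}[Proof of Theorem \ref{t2}]
In terms of the Riemann variables
$p_\pm=\frac12G(\cH\pm\sqrt D\,\cU)$, problem \eqref{linear} becomes
\[
\partial_\alpha p_+=\kappa p_-,\qquad \partial_\beta p_-=-\kappa p_+;\qquad
p_+=m_0\delta(s),\quad p_-=0\ \text{ at }T=0 .
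\]
We seek a solution of the form
\[
p_+=m_0\big\{\tfrac12\delta(\beta)+\Pi\,\mathbf{1}_{\{\alpha,\beta>0\}}\big\},
\qquad p_-=m_0\Lambda\,\mathbf{1}_{\{\alpha,\beta>0\}},
\]
noting that $\frac12\delta(\beta)=\delta(s-T)$. Matching the regular and
singular parts gives the Goursat problem
\begin{equation}\label{goursat}
\Pi_\alpha=\kappa\Lambda,\quad \Lambda_\beta=-\kappa\Pi;\qquad
\Pi(0,\beta)=0,\quad \Lambda(\alpha,0)=-\tfrac12\kappa(\alpha),
\end{equation}
in which $\kappa=\kappa(\alpha-\beta)$ in the differential equations.
Integration and iteration give \eqref{series}, a series of Bremmer's type
\cite{bremmer,gkl2}.

Let $K$ be the maximum of $|\kappa|$ on $[-\beta,\alpha]$, which is finite for
$\beta<T_c$. By induction,
\[
|\Lambda_j|\le\frac K2\,\frac{(K^2\alpha\beta)^j}{(j!)^2},\qquad
|\Pi_j|\le\frac{K^2\alpha}2\,\frac{(K^2\alpha\beta)^j}{j!\,(j+1)!}.
\]
The series therefore converge locally uniformly. Their sums are smooth up to
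$\alpha=0$ and $\beta=0$, because differentiation of the integral equations
gives Volterra systems of the same kind.

Finally, if $\varphi$ is supported in $\beta<T_c$, then so is $\phi$ at all
earlier times. In that region the solution just constructed vanishes near
$r=0$, where $\alpha<0$. Its pairing with $\phi$ is therefore conserved, and it
agrees with \eqref{defH}.
\end{proof}

Our division into inward and outward parts need not coincide with that of
\cite{kj}; only the sum is a surface elevation. From \eqref{goursat}, the
heights at the two edges of the wake are
\begin{equation}\label{edges}
\cH=-\frac{m_0\kappa_0}{2G}\ \text{ at }s=-T,\qquad
\cH=-\frac{m_0}{2G}\Big\{\kappa(T)+\int_0^T\!\kappa^2ds\Big\}\ \text{ at }s=T .
\end{equation}
The second height vanishes for all $T$ only if $\kappa(0)=0$ and
$\kappa'=-\kappa^2$, which forces $\kappa=0$. Hence the wake is absent
precisely when $D=Y^{-2}$ along the path of the wave.

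We can also see why the profiles \eqref{family} are special. By
\eqref{goursat},
\[
(\Lambda+\Pi)_{\alpha\beta}=-\frac{G_{ss}}{G}\,(\Lambda+\Pi).
\]
Since $G_s=(G^3)_Y/3Y$, the condition $G_{ss}=0$ is equivalent to
\eqref{family}. In that case $\kappa'+\kappa^2=0$, and $\Lambda+\Pi$ takes the
value $-\frac12\kappa_0=-\frac13\gamma$ on both edges, and hence throughout.
The wake is then the stationary surface
$\cH=-\frac13m_0\gamma\,(1-\gamma+\gamma Y^2)^{-1/3}$.

\subsection{Primary Wave and Outward Shelf}

These two components together form the delta function in \eqref{shelves}. We
now locate their mass more precisely.

\begin{proof}[Proof of Theorem \ref{t3}]
Take $\varphi=\psi((s-T_1)/\ell)$, so that
$\|\varphi\|_{H^j}\le C\ell^{1/2-j}$. The solution of \eqref{dual} is
supported in $s\ge-\frac12T_c$, away from the centre or the shore. Thus
\eqref{sob} applies in both cases, and gives
$\|\partial^j\phi\|_{L^2}\le C\ell^{3/2-j}$. Any radial function $u$ of compact
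support satisfies $|u|^2\le CY^{-1}\|u\|_{L^2}\|\nabla u\|_{L^2}$. Applied to
$u=|\partial^j\phi|$, this gives $|\partial^j\phi|\le C\ell^{1-j}$.

We may therefore take $N=C/\ell$ and $M=C\ell^{-1/2}$ in the Lemma. Since
$\ve\le\ell$, the right side of \eqref{key} is $O(\ve/\ell)$. Finally,
$Y\,dY=G^2ds$, so \eqref{shelves} gives
$\langle\cH,\varphi\rangle=2\pi m_0G(\bar Y)+O(\ell)$.
\end{proof}

This proves the value found formally in \cite{kj} for the combined mass of the
two components, and shows that it does not depend on the $\sech^2$ shape. The
wake carries the remainder, $m_0(1-G(\bar Y))$ per radian. For $\sigma\le1$ the
theorem is effective as soon as $\ell\gg\Delta$. This is the natural limit,
since in the formal theory the primary wave runs ahead of $s=T$ by a distance
of order $\Delta$.

\subsection{The Centre}

The function $\cF$ is an average of plane waves, so it solves the free wave
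equation in $(\br,\tau)$. It is homogeneous of degree $-\frac12$, and it
vanishes for $\tau<-r$. With
$\mathsf{K}(m)=\int_0^{\pi/2}(1-m\sin^2\theta)^{-1/2}d\theta$, we have
\[
\cF=\frac{2}{\pi\sqrt r}\,\mathsf{K}\Big(\frac{r+\tau}{2r}\Big)
\quad(|\tau|<r),\qquad
\cF=\frac{2\sqrt2}{\pi\sqrt{\tau+r}}\,\mathsf{K}\Big(\frac{2r}{\tau+r}\Big)
\quad(\tau>r).
\]
Thus $\cF$ is smooth on each side of $\tau=-r$, where it jumps by $r^{-1/2}$.
It is the converging cylindrical step of linear acoustics (cf.\
\cite{friedlander}).

\begin{proof}[Proof of Theorem \ref{t4}(i)]
We must show that $b\cH+\frac12m_0\kappa_0\cF$ is continuous, where $\cF$ is
evaluated at $\tau=T-T_c$. By \eqref{edges}, $b\cH$ jumps by
$-\frac12m_0\kappa_0r^{-1/2}$ across $\alpha=0$, which is the line $\tau=-r$.
The two jumps cancel, and Theorem~\ref{t2} gives the result for $\beta<T_c$.

To go further, fix $0<d<\frac14T_c$. Take a smooth $\omega(\beta)$ which is $0$
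for $\beta\le d$ and $1$ for $\beta\ge2d$, and put
\[
W=\omega(\beta)\big\{b\cH+\tfrac12m_0\kappa_0\cF\big\},\qquad T\ge\tfrac12T_c .
\]
For these times the strip $d\le\beta\le2d$ lies in $\alpha>0$, $0<\beta<T_c$,
where both $\cH$ and $\cF$ are smooth. By \eqref{flat},
\begin{equation}\label{Weq}
W_{TT}-\nabla_\br^2W+VW=\tfrac12m_0\kappa_0V\omega\cF
+\text{(a smooth function)},
\end{equation}
and the right side has bounded support at each time.

Fix $0<\nu<\frac12$. A piecewise smooth function with a jump across a circle
lies in $H^\nu_{\rm loc}$, and its first derivatives lie in
$H^{\nu-1}_{\rm loc}$. This describes $(\cF,\cF_T)$ at $T=\frac12T_c$. Since
$\cF$ solves the wave equation, it is continuous in time with values in
$H^\nu_{\rm loc}$. At $T=\frac12T_c$ the function $W$ is piecewise smooth and
has no jump, so $(W,W_T)\in H^{1+\nu}\times H^\nu$. The standard energy
estimate for \eqref{Weq} now shows that $W$ is continuous in time with values
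in $H^{1+\nu}(\mathbb{R}^2)$. This space embeds in the continuous functions,
which completes the proof.
\end{proof}

At the centre, or at the shoreline, \eqref{focus} reads
\begin{equation}\label{centre}
\cH(Y_0,T)=-\frac{m_0\,(2+D'(1))}{4\sqrt2\;b(0)}\,(T-T_c)_+^{-1/2}
+\text{(a continuous function)}.
\end{equation}
After the focus, near the expanding circle $r=T-T_c$, it gives
\begin{equation}\label{logring}
\cH=-\frac{m_0\,(2+D'(1))}{8\pi G}\,\log\frac1{|T-T_c-r|}+O(1).
\end{equation}
As a check, let $D=1$. Poisson's formula in \eqref{defH} gives, for $T>1$,
\[
\cH(0,T)=m_0(\partial_T+\partial_Y)(T^2-Y^2)^{-1/2}\Big|_{Y=1}
=-m_0\,(T+1)^{-3/2}(T-1)^{-1/2},
\]
in agreement with \eqref{centre}.

One kind of smooth bottom remains. As we move inwards from $Y=1$, the depth may
first vanish at a multiple zero; any zero at $Y=0$ is of this kind. Then
$T_c=\infty$, and the series \eqref{series} solves \eqref{linear} for all time.
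The reflected shelf never arrives, but $G\to0$ at its inner edge, and the first
height in \eqref{edges} grows without bound. Thus, when $m_0\kappa_0\ne0$, no
smooth choice of the depth inside the initial radius keeps $\cH$ bounded behind
the front. Conversely, in cases (A) and (B), $\cH$ is continuous through the
focus whenever $D'(1)=-2$.

\begin{proof}[Proof of Theorem \ref{t4}(ii)]
Put $T_1=T_c+\ell\tau$. In case (A) the map from $\bY$ to $\br$ is a
diffeomorphism, so we may estimate derivatives in either variable. Write
$b\phi=v_0+v_1$, where $v_0$ solves the free wave equation with $v_0=0$ and
$\partial_Tv_0=\ell^{-2}\psi(r/\ell)$ at $T=T_1$. The usual decay estimate for
the wave equation in the plane, after rescaling by $\ell$, gives
\[
|\partial^jv_0|\le C\ell^{-j-1/2}(\ell+T_1-T)^{-1/2},\qquad j\ge0 .
\]
The support of $v_0$ has radius $O(\ell+T_1-T)$, so
$\|\partial^jv_0\|_{L^2}\le C\ell^{-j-1/2}$.

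The remainder $v_1$ solves \eqref{flat} with forcing $-Vv_0$ and zero data. It
gains one derivative, so $\|\partial^jv_1\|_{L^2}\le C\ell^{1/2-j}$ for
$j\ge1$. Agmon's inequality
$\|u\|_{L^\infty}^2\le C\|u\|_{L^2}\|u\|_{H^2}$ then gives
$|\partial^jv_1|\le C\ell^{-j-1/2}$, and integration in time gives
$|v_1|\le C\ell^{-3/2}$. Using also \eqref{sob}, we may apply the Lemma with
\[
N(T)=C\ell^{-5/2}(\ell+T_1-T)^{-1/2},\qquad M=C\ell^{-2}.
\]
For small $\ell$ we have $T_1\ge\frac12T_c$, and the right side of \eqref{key}
is
\[
O\big(\ve\ell^{-5/2}+\ve^{5/2}\ell^{-4}\big)=O\big(\ve\ell^{-5/2}\big).
\]
On the other hand $\langle\cH,\varphi\rangle=\int(b\cH)(b\varphi)\,d\br$. By
\eqref{focus} and the homogeneity of $\cF$, this is the leading term of
\eqref{zoom} plus $O(1)$. This proves \eqref{zoom}.

Finally take $\tau=0$ and $\psi\ge0$, not identically zero, so that the
integral in \eqref{zoom} is positive. Let $\ell$ be a sufficiently large fixed
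multiple of $\ve^{1/2}$. The error is then less than half the leading term.
Since $\int|\varphi|\,d\bY$ is bounded, \eqref{peak} follows.
\end{proof}

For a wave of elevation with $D'(1)>-2$, and in particular over constant depth,
the focus is a trough. For $\sigma\le1$ its depth is at least a multiple of
$\Delta^{7/4}\sigma$, whereas the shelf which produces it has height of order
$\Delta^2\sigma$.

\section{Conclusions}

We have obtained the distribution of the $O(1)$ mass of a ring wave from the
Euler equations, with an explicit error. The result holds for a general smooth
depth profile and a general pulse shape, and in all three regimes of \cite{kj}.
Over a submerged centre it remains valid for $T\ll1/\ve$, long after the
reflected shelf has passed through the focus.

The structure at the centre turns out to be the same for every smooth positive
depth, and also for a sloping shore. It is the similarity solution $\cF$, with
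a strength fixed by $D'(1)$ and $b(0)$. The singularity is removed by a
condition at the initial radius, namely $D'(1)=-2$, and cannot be removed by
any smooth change of the bottom further in.

Some questions lie beyond this method. It determines weighted averages of the
surface, and does not separate the primary wave from its outward shelf; their
individual shapes remain those of the formal theory. We have not shown that
classical solutions persist for the whole time, although the estimates do not
depend on this. Finally, \eqref{peak} is only a lower bound. The true height at
the focus is decided within a radius $O(\ve^{1/2})$, where our estimates do not
resolve the motion.

\end{document}
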